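\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\eps{\varepsilon}
\def\dbar{\bar\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\sing{\operatorname{sing}}
\begin{document}
\begin{abstract}
We characterize locally the singular sets of holomorphic functions in a smooth pseudoconvex boundary: they are the zero sets of the nonnegative solutions of a linear differential inequality. In $\C^2$, a complex tangential curve along which the Levi form vanishes like $F(\dist)$ propagates extendibility if and only if $\int_0\log F=-\infty$. Absence of propagation implies hypoellipticity of the $\dbar$-Neumann problem, but not conversely.
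\end{abstract}
\title[Propagation in a degenerate boundary]{Propagation of holomorphic extendibility in an infinitely degenerate boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
By a theorem of Hanges and Treves \cite{HT83}, holomorphic extendibility spreads along any complex curve contained in a CR manifold. Baracco and Pinton \cite{BP10} follow it up to the vertex of a sector whose angle is large enough for the flatness of the manifold; see also \cite{P13}. In the opposite direction, a real analytic pseudoconvex boundary without complex curves can be pushed out everywhere except at one prescribed point (Diederich and Forn\ae ss \cite{DF79}), so that nothing propagates to that point.

In between lie the boundaries which are infinitely flat but contain no complex curve. The model is the tube
\begin{equation}\label{tube}
\{(z,w)\in\C^2:\ \Im w>F(|\Im z|)\},\qquad F(r)=e^{-1/r^s}.
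\end{equation}
Baracco, Khanh and Zampieri \cite{BKZ12} prove that the real $z$-axis is a propagator for $s\geq1$. For $s<1$, and more generally when $r\log F(r)\to0$, the $\dbar$-Neumann problem is hypoelliptic by Kohn \cite{K02}; see Christ \cite{Ch02} for the converse in tubes. For this reason hypoellipticity and propagation are presented in \cite{BKZ12} and \cite{BP10} as opposite phenomena, and \cite{BP10} points to the infinitely degenerate case as the one which remains to be understood.

We give a necessary and sufficient condition for propagation which is valid in every smooth pseudoconvex hypersurface. We then find the exact degeneracy at which a real curve becomes a propagator. This is not the threshold of hypoellipticity: for
\begin{equation}\label{border}
F(r)=\exp\Big(-\frac1{r\log(1/r)}\Big)
\end{equation}
propagation and hypoellipticity hold together. The other half of the expected alternative is true: when nothing propagates, the $\dbar$-Neumann problem is hypoelliptic.

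We do not deform attached discs. We work instead with the boundary of the largest graph domain to which a given function extends. It is a viscosity subsolution of the Levi equation, in the spirit of S\l odkowski and Tomassini \cite{ST91}. The main point is that a weighted inf-convolution in the direction transversal to $T^\C M$ turns this nonlinear inequality into its linearization, and back, without moving the contact set. Inf-convolution itself is a standard tool (\cite{CIL92}). We also use an idea from the analytic multifunctions of \cite{Sl81} and the weighted estimates of Berndtsson and Charpentier \cite{BC00}.

Some notation is needed for the statements. Let $\Omega\subset\C^n$, $n\ge2$, have smooth ($C^\infty$) boundary $M$. For $V$ open and $f$ holomorphic in $\Omega\cap V$, let $\sing f$ be the set of points of $M\cap V$ across which $f$ has no holomorphic extension. A germ of a closed subset of $M$ is \emph{singular} if it is the germ of some $\sing f$. An arc $\gamma\subset M$ is a \emph{propagator} if $\gamma\cap\sing f$ is always open in $\gamma$.

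Near $p=0\in M$ we take coordinates $(z,w)\in\C^{n-1}\times\C$, with $w=t+iy$ and $x=(z,t)$, in which
$$\Omega=\{y>h(x)\},\qquad h(0)=0,\quad dh(0)=0.$$
We use $x$ as a coordinate on $M$. For a unit vector $a\in\C^{n-1}$, a number $\beta\in\C$ and a real function $\phi(x)$, put
\begin{gather*}
H\phi(\beta)=\sum\phi_{z_j\bar z_k}a_j\bar a_k+2\Re\Big(\bar\beta\sum a_j\phi_{z_jt}\Big)+|\beta|^2\phi_{tt},\\
\beta_\phi=-\frac{\sum a_j\phi_{z_j}}{\phi_t+i},\qquad \LL_a(\phi)=H\phi(\beta_\phi).
\end{gather*}
Thus $\LL_a(\phi)$ is the Levi form of $\phi-y$ on the complex tangent vector lying over $a$. The Levi form of $M$ and its first variation are
$$\lambda_a=\LL_a(h),\qquad J_av=-\frac d{d\eps}\LL_a(h-\eps v)\Big|_{\eps=0}.$$
Each $J_a$ is a linear second order operator, written out in \eqref{J}. For $n=2$ there is only one, a sublaplacian with a drift.

\begin{Thm}[Characterization of singular sets]\label{main}
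Let $\Omega$ be pseudoconvex and let $S\ni p$ be a closed subset of $M$. The germ of $S$ at $p$ is singular if and only if there is a continuous function $v\geq0$ near $p$ in $M$, with zero set $S$, such that in the sense of distributions
\begin{equation}\label{lin}
J_av\leq\lambda_a\quad\text{for every $a$.}
\end{equation}
\end{Thm}

When $h$ and $v$ do not depend on $t$, \eqref{lin} just says that $h-v$ is plurisubharmonic. In general the Levi form is not linear, and the theorem has consequences which are not visible from pseudoconvexity. The intersection of two singular germs is singular. The points from which extendibility propagates to $p$ form a singular germ (Corollary~\ref{bich}). In $\C^2$, propagation is decided by the integral of the Levi form along a diffusion (Corollary~\ref{diff}).

Along curves the answer is explicit. Part (i) below needs no pseudoconvexity, and for $F=0$ it gives back the theorem of Hanges and Treves.

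\begin{Thm}[The logarithmic integral]\label{log}
Let $F\geq0$ be a nondecreasing function on $[0,\infty)$.

{\rm(i)} Assume $\int_0^1\log F(r)\,dr=-\infty$. Let $M\subset\C^n$ be a smooth generic submanifold of any codimension, and let $A$ be a smooth map from $\{\xi+i\eta:\ |\xi|<1,\ 0\leq\eta<1\}$ into $M$ with
$$|\dbar A(\xi+i\eta)|\leq F(\eta).$$
If a continuous CR function on $M$ extends holomorphically to a neighborhood of one point of $A((-1,1))$, it does so at every point of this curve. When $M$ is a hypersurface, the same holds for any function holomorphic on one side of $M$.

{\rm(ii)} Assume $\int_0^1\log F(r)\,dr>-\infty$. Let $M=\partial\Omega$, and suppose that the eigenvalues of the Levi form are $\geq F(\dist(\cdot,\Sigma))$ for a closed smooth totally real submanifold $\Sigma\subset M$. Then every germ of a closed subset of $M$ is singular.
\end{Thm}

Part (ii) is close to the bumping theorem of Khanh \cite{Kh16}, whose hypothesis is a convergent integral of the same kind. The main novelty is (i), which shows that the convergence is necessary.

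\begin{Cor}\label{C2}
Let $\Omega\subset\C^2$ and let $\gamma\subset M$ be a smooth complex tangential arc.

{\rm(a)} Suppose that $\gamma$ lies in a totally real curve or surface $\Sigma\subset M$, and that the Levi form satisfies $cF(cd)\leq\lambda\leq CF(Cd)$, where $d=\dist(\cdot,\Sigma)$ and $c,C>0$. Then $\gamma$ is a propagator if and only if $\int_0^1\log F=-\infty$.

{\rm(b)} Suppose that $\Omega$ is convex and $\gamma$ is an open segment through $p$ with direction $e$. Then $\gamma$ is a propagator near $p$ if and only if $\log\dist(p+i\eta e,\Omega)$ is not integrable near $\eta=0$.
\end{Cor}

Finally, let $N$ be the $\dbar$-Neumann operator and $P$ the Bergman projection.

\begin{Thm}[Propagation and hypoellipticity]\label{hypo}
{\rm(i)} Let $\Omega\subset\C^n$ be smooth, bounded and pseudoconvex, and suppose that every germ of a closed subset of $M$ is singular. Then, in every degree and for every $s\geq0$,
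$$\|\chi_1Nf\|_{H^s}\lesssim\|\chi f\|_{H^s}+\|f\|_{L^2}$$
whenever $\chi_1,\chi\in C^\infty(\bar\Omega)$, $\chi=1$ near $\operatorname{supp}\chi_1$, and the right side is finite. The same holds for $P$.

{\rm(ii)} There is a smooth bounded pseudoconvex domain in $\C^2$ whose $\dbar$-Neumann problem is hypoelliptic and whose boundary contains a propagator.
\end{Thm}

In \S2 we pass from singular sets to pseudoconvex graphs. In \S3 we linearize the Levi form and prove Theorem~\ref{main}. The two parts of Theorem~\ref{log} occupy \S4 and \S5, and Theorem~\ref{hypo} is proved in \S6.

\section{Singular sets and pseudoconvex graphs}
\subsection{The largest graph domain}
Let $D$ be an open set and $q\notin D$. We call $q$ a \emph{concave point} of $D$ if there is a $C^2$ function $\Psi$ near $q$, with $\Psi(q)=0$, $d\Psi(q)\neq0$ and $\{\Psi<0\}\subset D$, whose Levi form at $q$ is negative on some complex tangent vector. By Levi's theorem, holomorphic functions in $\{\Psi<0\}$ then extend to a neighborhood of $q$. An open set is pseudoconvex if and only if it has no concave point (\cite[\S4.1]{H94}).

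An upper semicontinuous function $g(x)$ is a \emph{subsolution} if $\LL_a(\phi)(x_0)\geq0$ for all $a$, whenever a $C^2$ function $\phi$ touches $g$ from above at $x_0$. In this section the boundary is only a Lipschitz graph, and $\sing f$ is defined as before.

\begin{Lem}\label{graph}
Let $g_0$ be $\kappa$-Lipschitz with $g_0(0)=0$, and let $S\ni0$ be closed. The following are equivalent, as statements on germs at $0$.

{\rm(a)} $S=\sing f$ for some $f$ holomorphic in $\{y>g_0\}$.

{\rm(b)} $S=\{g=g_0\}$ for a subsolution $g\leq g_0$.

{\rm(c)} $S=\{g=g_0\}$ for a $(\kappa+1)$-Lipschitz subsolution $g\leq g_0$ such that $\{y>g\}$ is pseudoconvex near $0$.

The neighborhood obtained in {\rm(c)} depends only on $\kappa$ and on the one given in {\rm(a)}.
\end{Lem}
\begin{proof}
Assume (a). Write $D(g)=\{x\in B,\ g(x)<y<b\}$, where the ball $B$ and the number $b$ are chosen so that $|g_0|<b/2$ on $B$ and $f$ is holomorphic in $D(g_0)$. Consider the upper semicontinuous $g$, with $-b\leq g\leq g_0$, for which $f$ extends to $D(g)$. The intersection of two such domains is connected, so the extensions agree. Hence the infimum of the family, which we call $g$, belongs to it. Clearly $g=g_0$ on $S$.

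Let $q=(x_0,g(x_0))$ with $g(x_0)>-b$. We claim that no function holomorphic near $q$ agrees with $f$ on an open subset of $D(g)$ adherent to $q$. Otherwise, take a small box $Q$ around $q$, so narrow that its top lies in $D(g)$. Then $Q\cap D(g)$ is connected and $f$ extends to $D(g)\cup Q$, against the minimality of $g$.

The claim gives $g<g_0$ outside $S$. With Levi's theorem, it also gives the subsolution inequality where $g>-b$. Where $g=-b$, a test function has a local minimum and the inequality is trivial. This proves (b).

Assume (b), fix a small $r$, and put
$$g^*(x)=\max_{|x'|\leq r}\big(g(x')-(\kappa+1)|x-x'|\big).$$
This function is $(\kappa+1)$-Lipschitz. If $x'$ is a maximum point, then
$$g(x)\leq g^*(x)\leq g_0(x)-|x-x'|.$$
Thus $\{g^*=g_0\}=S$. In particular $g^*(0)=0$, whence $|x-x'|\leq(2\kappa+1)|x|$ and $x'$ is an interior point for small $x$. If $\phi$ touches $g^*$ from above at $x$, a translate of its graph touches $g$ from above at $x'$. So $g^*$ is a subsolution.

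The complement of $\{y>g^*\}$ contains a downward cone at each point of the graph. At a concave point we would therefore have $\Psi_y<0$, and $\{\Psi=0\}$ would be the graph of a test function violating the subsolution inequality. Hence the intersection of $\{y>g^*\}$ with a small convex box is pseudoconvex. This proves (c).

Finally, by the solution of the Levi problem, the domain in (c) carries a holomorphic function which extends across no boundary point. This gives (a).
\end{proof}

\subsection{A plurisuperharmonic distance}
\begin{Lem}\label{dist}
Let $g$ be $\kappa$-Lipschitz on $\{|x|<r\}$ with $g(0)=0$, and let $D=\{y>g\}$ have no concave point on the graph of $g$. There are a neighborhood $V$ of $0$ and $c>0$, depending only on $\kappa$ and $r$, and a plurisuperharmonic function $U$ on $D\cap V$, such that
$$c\,(y-g)^{1/2}\leq U\leq(y-g)^{1/2}.$$
\end{Lem}
\begin{proof}
With the principal square root, define
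$$U(z,w)=\min\big\{\Re\sqrt{i(\omega-w)}:\ |\omega|\leq r/2,\ \Im\omega\leq g(z,\Re\omega)\big\}.$$
For these $\omega$ we have
$$\Re\big(i(\omega-w)\big)\geq y-g(z,t)-\kappa\,\big|\Im\big(i(\omega-w)\big)\big|.$$
So the argument of $i(\omega-w)$ stays away from $\pm\pi$, and
$$\Re\sqrt{i(\omega-w)}\gtrsim|\omega-w|^{1/2}\gtrsim(y-g)^{1/2}.$$
The choice $\omega=t+ig(z,t)$ gives the upper bound. It follows that for small $V$ the minimum is attained only in $|\omega|<r/2$. The function $U$ is lower semicontinuous by compactness.

If $-U$ is not plurisubharmonic, some $C^2$ function $\phi$ touches it from above at a point $(z_0,w_0)$ where the complex Hessian of $\phi$ is negative on a vector $X$. Let $\omega_0$ realize the minimum there, and put
$$\Psi(z,w,\omega)=\phi(z,w)+\Re\sqrt{i(\omega-w)}.$$
This vanishes at $q=(z_0,w_0,\omega_0)$, and near $q$ the inequality $\Psi<0$ implies $(z,\omega)\in D$. Since $\Psi_\omega\neq0$, we can complete $X$ to a complex tangent vector. The second term of $\Psi$ is pluriharmonic, so the Levi form of $\Psi$ is negative on this vector. Thus $q$ is a concave point of $\{(z,w,\omega):(z,\omega)\in D\}$. But this set is pseudoconvex near $q$, a contradiction.
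\end{proof}

\section{Linearization of the Levi form}
Here $\Omega$ is pseudoconvex. We drop the index $a$; all constants are uniform in $a$. Put
$$L=\sum a_j\partial_{z_j}+\beta_h\partial_t,\qquad \alpha=\frac{2\bar Lh_t}{h_t+i},$$
and, for $\nu\in\C$,
\begin{equation}\label{J}
J^\nu\psi=H\psi(\beta_h+\nu)-\Re(\alpha L\psi).
\end{equation}
Direct computation gives
$$\beta_{h-\psi}=\beta_h+\nu_\psi,\qquad \nu_\psi=\frac{L\psi}{h_t-\psi_t+i},\qquad|\nu_\psi|\leq|L\psi|,$$
and $Hh(\beta_h+\nu)=\lambda+2\Re(\nu\bar Lh_t)+|\nu|^2h_{tt}$. Therefore
\begin{equation}\label{expand}
\LL(h-\psi)=\lambda-J^{\nu_\psi}\psi+O\big(|L\psi|^2+|L\psi||\psi_t|\big),
\end{equation}
with a constant depending only on $h$. In particular $J=J^0$.

Let $v\geq0$ be lower semicontinuous. We say that $v$ satisfies (L), respectively (N), if at each point where a $C^2$ function $\psi$ touches $v$ from below we have, for all $a$,
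$$\text{(L)}\quad J\psi\leq\lambda,\qquad\qquad\text{(N)}\quad\LL(h-\psi)\geq0.$$
Condition (N) says that $h-v$ is a subsolution.

\begin{Pro}\label{key}
If $v$ satisfies one of {\rm(L)} and {\rm(N)} near $0$, then on a smaller neighborhood there is a function $0\le\tilde v\le1$ with the same zero set which satisfies both. It is continuous if $v$ is, and the smaller neighborhood depends only on $h$ and on the given one.
\end{Pro}
\begin{proof}
Fix a small $\eps\leq\frac18$. Constants satisfy (L) and (N) because $\lambda\geq0$, so we may replace $v$ by $\min(v,\eps^2)$. Let $K\geq1$ be a constant to be chosen, and let $\theta(z)=2-K|z|^2$. On $\{|z|<1/K\}$ we have $1\leq\theta\leq2$ and $|\theta_z|\leq1$; for this reason the constants below do not depend on $K$. Define
$$u(z,t)=\min_{|s|\leq2\eps}\big(v(z,t-s)+\theta(z)s^2\big).$$
This is lower semicontinuous and has the same zeros as $v$. Any minimizing $s$ satisfies $|s|\leq\eps$.

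Let $\phi$ touch $u$ from below at $x_0=(z_0,t_0)$. We claim that, for $K$ large, we have at $x_0$
\begin{equation}\label{strong}
|\phi_t|\leq\tfrac12,\qquad J^\nu\phi\leq2\lambda+C|L\phi|^2-\phi_t^2\quad\text{whenever }|\nu|\leq|L\phi|.
\end{equation}

Let $s$ be minimizing at $x_0$ and put $x_1=(z_0,t_0-s)$. For $(z,t)$ near $x_1$ and $\sigma$ near $s$,
$$\phi(z,t+\sigma)-\theta(z)\sigma^2\leq v(z,t),$$
with equality at $(x_1,s)$. Differentiation in $\sigma$ gives $\phi_t(x_0)=2\theta s$, so $|\phi_t|\leq4|s|\leq\frac12$. Moreover, for every real affine function $\ell(z)$ vanishing at $z_0$, the function
$$\psi(z,t)=\phi\big(z,t+s+\ell(z)\big)-\theta(z)\big(s+\ell(z)\big)^2$$
touches $v$ from below at $x_1$.

From now on $\psi$ is evaluated at $x_1$ and $\phi$ at $x_0$. The first derivatives $\psi_t=\phi_t$ and $\psi_z=\phi_z-s^2\theta_z$ do not depend on $\ell$. Since $\beta_h(x_1)-\beta_h(x_0)$ and $\phi_t$ are both $O(s)$,
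\begin{equation}\label{first}
L\psi=L\phi+O(s^2).
\end{equation}
Put $\nu_1=0$ if $v$ satisfies (L), and $\nu_1=\nu_\psi$ if it satisfies (N). This number does not depend on $\ell$. In both cases, by \eqref{expand} and \eqref{first},
\begin{equation}\label{weak}
J^{\nu_1}\psi\leq\lambda(x_1)+C\big(s^2+|L\phi|^2\big).
\end{equation}

Given $\nu$ with $|\nu|\leq|L\phi|$, choose $\ell$ so that $\mu=\sum a_j\ell_{z_j}$ satisfies
$$\beta_h(x_1)+\nu_1+\mu=\beta_h(x_0)+\nu.$$
Then $|\mu|\lesssim|s|+|L\phi|$, and the chain rule gives
\begin{multline*}
H\phi\big(\beta_h(x_0)+\nu\big)=H\psi\big(\beta_h(x_1)+\nu_1\big)\\
-Ks^2+2\theta|\mu|^2+4s\Re\Big(\bar\mu\sum a_j\theta_{z_j}\Big).
\end{multline*}
By \eqref{first}, the terms $\Re(\alpha L\psi)$ and $\Re(\alpha L\phi)$ differ by $O(s^2+|s||L\phi|)$. By pseudoconvexity,
$$\lambda(x_1)\leq\lambda(z_0,t_0-s)+\lambda(z_0,t_0+s)\leq2\lambda(x_0)+Cs^2.$$
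Inserting these three facts in \eqref{weak}, we get
$$J^\nu\phi\leq2\lambda(x_0)+C|L\phi|^2+(C-K)s^2.$$
The choice $K=C+16$ proves \eqref{strong}.

Now put $\tilde v=\chi(u)$, where $\chi(u)=(1-e^{-Ru})/(2R)$ and $R$ is large. Thus $0<\chi'\leq\frac12$ and $\chi''=-R\chi'$ on $[0,\infty)$. A function touching $\tilde v$ from below has locally the form $\tilde\phi=\chi(\phi)$, where $\phi$ touches $u$ from below. If $|\nu|\leq|L\tilde\phi|$, then $|\nu|\leq|L\phi|$ and $|L\phi+\nu\phi_t|\geq\frac12|L\phi|$. By \eqref{strong},
\begin{align*}
J^\nu\tilde\phi&=\chi'\cdot\big(J^\nu\phi-R|L\phi+\nu\phi_t|^2\big)\\
&\leq\lambda-(R/4-C)|L\tilde\phi|^2-\tilde\phi_t^2.
\end{align*}
For $\nu=0$ this gives (L). For $\nu=\nu_{\tilde\phi}$ the negative terms absorb the error in \eqref{expand}, and we get (N).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The coefficients of $J_a$ are smooth, and the matrix of its principal part is semidefinite of constant rank $2$, so it has a smooth square root. For such operators a continuous function is a viscosity supersolution if and only if it is a supersolution in the sense of distributions (Ishii \cite{I95}). Thus, for continuous $v$, (L) is the same as \eqref{lin}.

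If $S$ is singular, Lemma~\ref{graph}(c) gives a continuous $v=h-g$ with zero set $S$ which satisfies (N), and Proposition~\ref{key} gives one which satisfies (L). Conversely, from a solution of (L) the proposition produces a solution of (N), and Lemma~\ref{graph}(b) applies.
\end{proof}

Note that for the converse a lower semicontinuous solution of (L) is enough.

\begin{Cor}\label{bich}
Let $\Omega$ be pseudoconvex. The intersection of two singular germs at $p$ is singular. Let $\Gamma_p$ be the set of $q\in M$ such that every holomorphic function in $\Omega$ which extends across $q$ also extends across $p$. Then the germ of $\Gamma_p$ at $p$ is singular.
\end{Cor}
\begin{proof}
For the first statement take $(v_1+v_2)/2$. For the second, $\Gamma_p$ is the intersection of all the sets $\sing f$ which contain $p$, hence of countably many of them. The corresponding solutions $0\leq v_j\leq1$ of \eqref{lin} are defined on a common neighborhood of $p$, and we take $\sum_{j\geq1}2^{-j}v_j$.
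\end{proof}

For $n=2$ we have $J=X_1^2+X_2^2+X_0$ with smooth real vector fields $X_j$. Extend them, and $\lambda\geq0$, from a neighborhood of $p=0$ to $\R^3$ with compact support. Let $Y^x_s$ be the diffusion with generator $J$ starting at $x$, and let $T_r$ be the time at which $Y^0$ leaves $\{|x|<r\}$.

\begin{Cor}\label{diff}
Let $\Omega\subset\C^2$ be pseudoconvex. The germ $\{p\}$ is singular if and only if for every small $r>0$ there is $C_r$ such that, for all bounded stopping times $T$,
$$\mathbb P(T\geq T_r)\leq C_r\,\mathbb E\int_0^T\lambda(Y^0_s)\,ds.$$
\end{Cor}
\begin{proof}
We use two standard facts (\cite{L83}, \cite[Ch.~10]{O03}). First, if $v$ is a continuous solution of (L), then $v(Y^0_s)-\int_0^s\lambda$, stopped at $T_r$, is a supermartingale. Second, for bounded continuous $\psi$, the value function
$$v(x)=\sup_T\,\mathbb E\Big(\psi(Y^x_T)-\int_0^T\lambda(Y^x_s)\,ds\Big)$$
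is lower semicontinuous, is $\geq\psi$, and satisfies (L).

If $\{p\}$ is singular, the first fact gives the inequality with $1/C_r=\min_{|x|=r}v$. Conversely, take $r_k\to0$ and continuous $0\leq\psi_k\leq1$, positive exactly on $\{|x|>r_k\}$. For $\psi=\sum_{k\geq1}2^{-k}(1+C_{r_k})^{-1}\psi_k$, the value function vanishes at $0$ and nowhere else.
\end{proof}

\section{Propagation along almost analytic discs}
We prove Theorem~\ref{log}(i). Since $\log F$ is not integrable, $\liminf_{r\to0}F(r)/r^k=0$ for every $k$. Hence the smooth function $\dbar A$ vanishes to infinite order on the real axis. Near $0$ we extend $A$ across this axis as a smooth map into $M$.

\subsection{Reduction to a Lipschitz graph}
The set of $\xi$ for which $f$ does not extend at $A(\xi)$ is closed. We suppose that it is not the whole interval, and show that it is open. We may work at $\xi=0$, with $A(0)=0$.

We can assume that, near $0$, $f$ is holomorphic in a Lipschitz domain $\{y>g_0\}$ whose boundary contains $M$. For a function on one side of a hypersurface this is clear. For a CR function we use the theorem of Tr\'epreau \cite{Tr90} and Tumanov \cite{T94}: if a continuous CR function extends holomorphically to a wedge with edge $M$ at one point, it does so at every point of the same CR orbit. Our curve is complex tangential, so $f$ extends to a wedge at $0$. Choose the $y$-axis in a direction interior to the wedge and not tangent to $M$. For large $\kappa$, the set $M+\{y>\kappa|x|\}$ is near $0$ a domain of the required form contained in the wedge. By boundary uniqueness, $f$ extends at a point of $M$ if and only if its extension to this domain does.

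Let $g$ be given by Lemma~\ref{graph}(c), let $U$ be given by Lemma~\ref{dist}, and put
$$m=(y-g)\circ A\geq0.$$
Then $m(\tau)>0$ exactly when $f$ extends at $A(\tau)$. We have $m(0)=0$, and must prove that $m(\xi)=0$ for small real $\xi$.

\subsection{A Harnack inequality}
\begin{Lem}\label{harnack}
There is $c\in(0,1)$ with the following property. Let $\Delta$ be a disc of radius $R$ in a small neighborhood of $0$, and $\Delta^*$ the concentric closed disc of radius $\frac34R$. For any closed disc $\Delta'\subset\Delta^*$ of radius $\geq R/20$,
$$\min_{\Delta^*}m+\sup_\Delta|\dbar A|\geq2c\min_{\Delta'}m.$$
\end{Lem}
\begin{proof}
Let $\eps>\sup_\Delta|\dbar A|$ be small. The Cauchy transform $B$ of $\dbar A|_\Delta$ satisfies $|B|\leq2R\eps\leq\eps$. The map $\Phi=A-B+(0,iC\eps)$ is holomorphic in $\Delta$. Since $g$ is Lipschitz, for a suitable constant $C$ we have
$$m+\eps\leq(y-g)\circ\Phi\leq m+2C\eps.$$
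So $U\circ\Phi$ is a positive superharmonic function comparable with $(m+\eps)^{1/2}$. The harmonic measure of $\partial\Delta'$ in $\Delta\setminus\Delta'$ is bounded below on $\Delta^*\setminus\Delta'$ by an absolute constant. The minimum principle gives $\min_{\Delta^*}m+\eps\gtrsim\min_{\Delta'}m$.
\end{proof}

\subsection{Iteration}
Let $E_0(r)$ be the maximum of $|\dbar A|$ for $|\xi|\leq\frac12$, $0\leq\eta\leq r$. Fix $k$ with $(3/4)^k\leq c$, and put $E(r)=r^k\sqrt{E_0(2r)}$. This function is continuous and nondecreasing. Since $E_0$ vanishes to infinite order at $0$ and $E_0\leq F$, for small $r$ we have
\begin{equation}\label{E}
E_0(2r)\leq E(r),\qquad E(\tfrac34r)\leq cE(r),\qquad\int_0^r\log E=-\infty.
\end{equation}
For $\tau=\xi+i\eta$ with $\eta>0$, let $\mu(\tau)$ be the minimum of $m$ on the closed disc of center $\tau$ and radius $\eta/10$. Lemma~\ref{harnack}, for the disc of center $\tau$ and radius $\eta$, shows that
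\begin{equation}\label{step}
|\tau'-\tau|\leq\eta/2\ \text{ and }\ E(\eta)\leq c\mu(\tau)\quad\Longrightarrow\quad\mu(\tau')\geq c\mu(\tau).
\end{equation}

Suppose $m(\xi_0)>0$ for a small real $\xi_0$. Choose $\mu_0>0$ and a small $r_0$ so that $\mu(\xi_0+i\eta)\geq\mu_0$ for $0<\eta\leq r_0$. Define
$$\eta_j=\max\{r\leq r_0:\ E(r)\leq c^{j+1}\mu_0\},\qquad j\geq0.$$
By \eqref{E} we have $\frac34\eta_j\leq\eta_{j+1}\leq\eta_j$, and
$$\sum_j\eta_j=\int_0^{r_0}\#\{j:\ E(r)\leq c^{j+1}\mu_0\}\,dr=\infty.$$
We can therefore move monotonically from $\xi_0$ to $\xi_l=0$ in finitely many steps with $|\xi_{j+1}-\xi_j|\leq\eta_j/4$. For $j>l$ put $\xi_j=0$, and redefine $\eta_j=(3/4)^{j-l}\eta_l$. By \eqref{E}, the inequality $E(\eta_j)\leq c^{j+1}\mu_0$ still holds for all $j$. Induction with \eqref{step} now gives
$$\mu(\xi_j+i\eta_j)\geq c^j\mu_0\quad\text{for all $j$.}$$

Finally, apply Lemma~\ref{harnack} to the disc of center $0$ and radius $2\eta_j$, for $j>l$:
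$$m(0)\geq2c^{j+1}\mu_0-\sup_{|\tau|<2\eta_j}|\dbar A|.$$
The $\eta_j$ decrease geometrically and $\dbar A$ vanishes to infinite order at $0$. So the right side is positive for large $j$, against $m(0)=0$. This proves Theorem~\ref{log}(i).\qed

\section{End of proof of Theorem~\ref{log}}
\begin{proof}[Proof of Theorem~\ref{log}{\rm(ii)}]
Let $S\ni p$ be closed, and suppose first that $p\in\Sigma$. Let $d$ and $d_S$ be the distances from $\Sigma$ and $S$ in the coordinate $x$. After rescaling $F$, we have $\lambda_a\geq F(d)$. Since $\Sigma$ is totally real, $\Re L$ and $\Im L$ are never both tangent to it. Hence $J_a(d^2)\geq c>0$ near $p$.

For large $j$ put $r_j=2^{-j}+\inf\{r:F(r)\geq2^{-j}\}$. Then $F(r_j)\geq2^{-j}$, and the integrability of $\log F$ gives $\sum r_j<\infty$. Let $K$ be a large constant and $R_j=K\sum_{i\geq j}r_i$. Choose smooth $0\leq\zeta_j\leq1$, equal to $0$ near $\{d_S\leq R_{j+1}\}$ and to $1$ near $\{d_S\geq R_j\}$, whose derivatives of order $k\leq2$ are $O((Kr_j)^{-k})$. Choose a smooth $\chi\geq0$ with $\chi(s)=2-s$ for $s\leq1$ and $\chi(s)=0$ for $s\geq4$. Define
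$$v_j=2^{-j}r_j^2\,\zeta_j\,\chi(d^2/r_j^2),\qquad v=\sum_jv_j.$$
We have $\|v_j\|_{C^2}\lesssim2^{-j}$. So $v$ is $C^2$, vanishes on $S$, and is positive on $\Sigma\setminus S$.

We claim that $J_av\lesssim F(d)$ at each point. The indices with $r_j<d$ contribute at most $C\sum_{r_j<d}2^{-j}\leq2CF(d)$. For the other indices $v_j=2^{-j}\zeta_j(2r_j^2-d^2)$, and so
$$J_av_j\leq2^{-j}(-c\zeta_j+C/K).$$
The term $C/K$ occurs only if $R_{j+1}<d_S<R_j$, hence for at most one $j$, and then $\zeta_{j+1}=1$ near the point. If $d\leq r_{j+1}$, this term is absorbed by $J_av_{j+1}\leq-c2^{-j-1}$ when $K$ is large. If $d>r_{j+1}$, it is $\lesssim2^{-j}\leq2F(d)$. The claim follows.

Outside $\Sigma$ the Levi form is positive definite. Take smooth $b_k\geq0$, compactly supported in the complement of $S\cup\Sigma$, such that the sets $\{b_k>0\}$ cover this complement. After multiplying them by small constants we have $J_ab_k\leq2^{-k}\lambda_a$ and $\|b_k\|_{C^2}\leq2^{-k}$. A small multiple of $v+\sum b_k$ then satisfies \eqref{lin} and has zero set $S$. If $p\notin\Sigma$, we use $\sum b_k$ alone. Theorem~\ref{main} concludes the proof.
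\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
(a) If the integral converges, each point of $\gamma$ is a singular germ, so $\gamma$ is not a propagator. Suppose that it diverges.

Let $\vartheta$ be a real form with kernel $T^\C M$, let $T$ be a vector field with $\vartheta(T)=1$, and let $Y$ be a section of $T^\C M$ equal to $i\gamma'$ along $\gamma$. Put
$$A_0(\xi,\eta)=\exp(\eta Y)\gamma(\xi),\qquad q=\vartheta(\partial_\xi A_0).$$
Then $q=0$ for $\eta=0$, and $\partial_\eta q=d\vartheta(Y,\partial_\xi A_0)=O(\lambda+|q|)$. Gronwall's lemma gives $|q|\lesssim F(C\eta)$ for small $\eta\geq0$.

The map $dA_0-q\,d\xi\otimes T$ is an isomorphism onto $T^\C M$, and pulls back a smooth complex structure to the $(\xi,\eta)$-plane. Take local isothermal coordinates, smooth up to the boundary, in which $\{\eta\geq0\}$ is again the upper half plane. In them, $A_0$ becomes a map $A$ with $|\dbar A|\lesssim|q|\lesssim F(C'\eta)$, and Theorem~\ref{log}(i) applies.

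(b) Take affine coordinates at $p$ in which $h\geq0$ is convex and $\gamma$ lies in the real $z$-axis. Put $k(\eta)=h(i\eta,0)$, which is comparable with the distance in the statement. Since $h=0$ on $\gamma$, convexity gives, for small $z=\xi+i\eta$,
$$2k(\eta/2)\leq h(z,0)\leq\tfrac12k(2\eta).$$

Suppose that $\log k$ is not integrable, say for $\eta>0$; otherwise replace $z$ by $-z$. As $h$ is smooth and nonnegative, $|dh|\lesssim\sqrt h$. So $A(\tau)=(\tau,ih(\tau,0))$ satisfies $|\dbar A|\lesssim\sqrt{k(2\eta)}$, and Theorem~\ref{log}(i) applies.

Suppose now that $\log k$ is integrable. From $h(z,0)\leq h(z,0)+h(z,2t)\leq2h(z,t)+2Ct^2$ we get $h(z,t)\geq k(\eta/2)-Ct^2$. The new coordinate $w'=w+iCw^2$ therefore satisfies, on $\bar\Omega$ near $p$,
$$\Im w'\geq\tfrac12y+Ct^2\geq\tfrac12k(\eta/2).$$
Define $\tilde k$ by $\tilde k''(\eta)=\frac12k(\eta/2)$ and $\tilde k(0)=\tilde k'(0)=0$. Then $\tilde k\leq\tilde k''$ near $0$, so $\Omega$ lies near $p$ in the tube $\{\Im w'>\tilde k(\eta)\}$. Theorem~\ref{log}(ii) applies to this tube with $\Sigma=\{\eta=0\}$. It gives a function which is singular at $p$ only, and so is its restriction to $\Omega$.
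\end{proof}

\section{Hypoellipticity of the $\dbar$-Neumann problem}
We prove Theorem~\ref{hypo}. For (i), we first gain a fixed fraction of a derivative away from the support of the datum, and then iterate. We write $\delta$ for the distance from $M$.

\subsection{Barriers}
\begin{Lem}\label{barrier}
Under the hypothesis of Theorem~\ref{hypo}{\rm(i)}, every $p\in M$ has arbitrarily small neighborhoods $Q'\subset Q$ with the following property. There are $\eps,C>0$ and, for small $\sigma>0$, smooth negative plurisubharmonic functions $u_\sigma$ near $\bar\Omega$, such that
$$u_\sigma=-\eps\ \text{ on }\bar\Omega\setminus Q,\qquad u_\sigma\geq-C(\delta+\sigma)^{1/2}\ \text{ on }\bar\Omega\cap Q'.$$
\end{Lem}
\begin{proof}
Apply Lemma~\ref{graph}(c) to
$$S=\{0\}\cup\bigcup_k\{4^{-k}\leq|x|\leq2\cdot4^{-k}\}.$$
Let $r=4^{-k}$ be small, and replace $g$ by $h$ on $\{|x|\leq r\}$. Since $g=h$ on the surrounding shell, this creates no concave point, and the Lipschitz constant is bounded independently of $k$. Now $g=h$ for $|x|\leq2r$, and $g<h$ for $|x|=3r$.

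For large $k$, the function $U$ of Lemma~\ref{dist} is defined in the part of $\{y>g\}$ near the closure of $Q=\{|x|<3r,\ |y|<3r\}$. It exceeds some $2\eps>0$ near $\bar\Omega\cap\partial Q$. Mollify $-U(z,w+i\sigma)$ at a scale much smaller than $\sigma$, and take a regularized maximum with $-\eps$, close enough to the true maximum to remain negative. Extend the result by $-\eps$ outside $Q$, and take $Q'=Q\cap\{|x|<r\}$.
\end{proof}

Since $u_\sigma(p)\to0$, every Jensen measure for $p$ on $M$ is carried by $Q$, and hence is the point mass. By Sibony \cite{Si87}, $M$ has property (P), so that $N$ is compact (Catlin \cite{C84}). Consequently $P$, the operator $K=\dbar^*N$ and its adjoint $K^*$ are bounded on $H^s(\Omega)$ for all $s\geq0$ (\cite{KN65}, \cite{BS90}).

We work with forms of all degrees $(0,q)$ at once, with $P=0$ in positive degree. Put $\DD=\dbar+\dbar^*$ and $G=K+K^*$. Then $G^2=N$ in positive degree, and on the natural domains
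\begin{equation}\label{hodge}
\DD G=G\DD=I-P,\qquad\DD P=P\DD=GP=PG=0.
\end{equation}
We say that an operator $T$ \emph{gains $s$} if $\chi_1T\chi_2$ is bounded from $L^2$ to $H^s$ for all $\chi_1,\chi_2\in C^\infty(\bar\Omega)$ with disjoint supports.

\subsection{The first gain}
\begin{Lem}\label{gain}
The operators $P$ and $G$ gain $1/16$.
\end{Lem}
\begin{proof}
If $f=0$ on an open subset of $\Omega$, then $Pf$ and $Gf$ have harmonic coefficients there, by \eqref{hodge}. So we need only consider boundary points $p\in\operatorname{supp}\chi_1$. Take $Q$ disjoint from $\operatorname{supp}\chi_2$ in Lemma~\ref{barrier}. Write $Z=(z,w)$, let $\Omega\subset\{|Z|<R\}$, and put
$$\varphi=\tfrac14\big(-\log(-u_\sigma)+|Z|^2/R^2\big).$$
Then $i\partial\varphi\wedge\dbar\varphi\leq\frac12i\partial\dbar\varphi$, and the complex Hessian of $\varphi$ is at least $(2R)^{-2}$. Let $\|\cdot\|_\pm$ be the norm of $L^2(e^{\pm\varphi})$. By H\"ormander's estimate, a form $u$ orthogonal to $\ker\dbar$ for $\|\cdot\|_-$, with $\dbar u=f_1+\dbar\varphi\wedge f_2$, satisfies
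\begin{equation}\label{horm}
\|u\|_-\leq2R\|f_1\|_-+2^{-1/2}\|f_2\|_-.
\end{equation}

We now argue as in \cite{BC00}. Let $\Pi$ be the unweighted orthogonal projection onto $\ker\dbar$. The forms $e^\varphi\Pi f$ and $e^\varphi f$ have the same projection onto $\ker\dbar$ for $\|\cdot\|_-$. Applying \eqref{horm} to the remaining component of $e^\varphi\Pi f$, we get
$$\|\Pi f\|_+^2\leq\|f\|_+^2+\tfrac12\|\Pi f\|_+^2.$$
Applying it to $e^\varphi Kf$, we get
$$\|Kf\|_+\leq2R\|\Pi f\|_++2^{-1/2}\|Kf\|_+.$$
So $\Pi$ and $K$ are bounded for $\|\cdot\|_+$, and by duality $\Pi$ is bounded for $\|\cdot\|_-$. We have $Kf=(I-\Pi)u$, where $u$ is the solution of $\dbar u=\Pi f$ estimated by \eqref{horm}. Hence $K$ is bounded for $\|\cdot\|_-$, and $K^*$ for $\|\cdot\|_+$. None of these bounds depends on $\sigma$.

Let $T$ be $P$ or $G$, and $u=T\chi_2f$. The weight $e^\varphi$ is uniformly bounded outside $Q$, and $e^\varphi\gtrsim(\delta+\sigma)^{-1/8}$ on $Q'$. Letting $\sigma\to0$, we obtain
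$$\int_{\Omega\cap Q'}|u|^2\delta^{-1/8}\lesssim\|f\|_{L^2}^2.$$
Since $u$ is harmonic in $\Omega\cap Q$, interior estimates give the same bound for the integral of $|\nabla u|^2\delta^{15/8}$ near $p$. We conclude by applying to a cut-off of $u$ the inequality $\|u\|_{H^s}\lesssim\|\delta^{1-s}\nabla u\|_{L^2}+\|u\|_{L^2}$, valid for $0<s<1$ (\cite[\S4]{JK95}).
\end{proof}

\subsection{End of proof of Theorem~\ref{hypo}}
Suppose that $P$ and $G$ gain $s$. Given $\chi_1$ and $\chi_2$, choose $\chi$ equal to $1$ near $\operatorname{supp}\chi_1$ and to $0$ near $\operatorname{supp}\chi_2$. The decomposition $G^2=G\chi G+G(1-\chi)G$ shows that $G^2$ also gains $s$.

Multiplication by $\chi$ preserves the domain of $\DD$. The commutator $b=[\DD,\chi]$ is multiplication by a smooth matrix, whose support is disjoint from those of $\chi_1$ and $\chi_2$. From \eqref{hodge},
$$[P,\chi]=-PbG-GbP,\qquad[G,\chi]=G^2bP+PbG^2-GbG.$$
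Hence, for $T=P$ or $G$, the operator $\chi_1T\chi_2=-\chi_1[T,\chi]\chi_2$ is a sum of terms
$$\pm(\chi_1T'\tilde\chi)(bT''\chi_2),\qquad T',T''\in\{P,G,G^2\},$$
where $\tilde\chi=1$ on $\operatorname{supp}b$ and $\tilde\chi=0$ near $\operatorname{supp}\chi_1$. The right factor maps $L^2$ to $H^s$. The left factor maps $L^2$ to $H^s$ and $H^{2s}$ to $H^{2s}$, hence $H^s$ to $H^{3s/2}$ by interpolation. So $P$ and $G$ gain $3s/2$.

By Lemma~\ref{gain}, it follows that $P$, $G$ and $N$ gain every $s$. Writing $f=\chi f+(1-\chi)f$, we obtain (i).

For (ii), let $F$ be smooth, nondecreasing and given by \eqref{border} for small $r$. Define $k$ by $k''(s)=F(|s|)$ and $k(0)=k'(0)=0$, and let
$$\Omega=\{(z,w)\in\C^2:\ z\neq0,\ |w|^2+k(\log|z|)<1\}.$$
This domain is smooth, bounded and pseudoconvex. Its Levi form is at least $cF(c\dist(\cdot,\Sigma))$, where $\Sigma$ is the totally real torus $\{|z|=|w|=1\}$. By Kohn's theorem \cite{K02}, such a bound with $r\log F(r)\to0$ gives a superlogarithmic estimate and local hypoellipticity of the $\dbar$-Neumann problem. Here $r\log F(r)=-1/\log(1/r)\to0$.

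On the other hand $\int_0^1\log F=-\infty$, and for small $\eta\geq0$ the map
$$A(\xi+i\eta)=\big(e^{i\xi-\eta},\sqrt{1-k(\eta)}\big)\in M$$
satisfies $|\dbar A|\lesssim k'(\eta)\leq F(\eta)$. By Theorem~\ref{log}(i), the circle $\{|z|=1,\ w=1\}$ is a propagator.\qed

\end{document}
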